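\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dbc}{D^b_{\operatorname{coh}}}
\newcommand{\gen}[1]{\langle #1\rangle}
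\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}
\newcommand{\lten}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\edim}{edim}

\title[Big and small generators and h descent]{Big and small generators, and h descent,\\ for arbitrary coherent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that strong generation of the bounded derived category of a coherent algebra over a Noetherian scheme descends along every h covering, with no flatness hypothesis. Among morphisms of finite type, the h covers are exactly those for which this holds after every Noetherian base change. The main step answers a question of De Deyn, Lank and Manali Rahul: every strong generator of the bounded derived category is a strong $\oplus$-generator of the unbounded one. To prove it, we show that strong generation bounds the embedding dimension, and that such a bound allows one to build all complexes from coproducts of shifts of coherent modules in a fixed number of steps.
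\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strong generator of a triangulated category is an object from which every other object can be built with a bounded number of cones, shifts, finite sums and summands being free of charge \cite{BVdB03,Rou08}. If arbitrary coproducts are also free, one speaks of a \emph{strong $\oplus$-generator}. In algebraic geometry one usually wants the first notion, for the `small' category $\Dbc(X)$. The existence theorems of Neeman \cite{Nee21} and Aoki \cite{Aok21} reach it through the second, for the `big' category $\Dqc(X)$, which is better suited to descent.

De Deyn, Lank and Manali Rahul \cite{DLM24b} extended this method to a Noetherian scheme $X$ equipped with a coherent, possibly noncommutative, $\OO_X$-algebra $\A$. Their h descent theorem concerns big generators only, and it needs flatness. We remove both restrictions. In doing so we show that big and small generators are the same objects.

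\subsection{Descent for the h topology}

Suppose $X$ is separated. By \cite[Theorem 5.8]{DLM24b}, which extends \cite[Theorem 5.1]{Aok21}, the existence of a strong $\oplus$-generator lying in $\Dbc$ descends along fppf coverings, and along h coverings if $\A$ is flat over $X$. For small generators, Zariski descent is \cite[Theorem 5.5]{DLM24b}; see also \cite{Lan24,DLM25}. Flatness is a real restriction: over a normal variety it excludes the endomorphism algebras of many reflexive sheaves. Our first result needs no condition on $\A$ beyond coherence.

\begin{introthm}[see Theorem~\ref{thm:h}]\label{intro:h}
For a coherent algebra $\A$ over a Noetherian scheme $X$, the following are equivalent:
\begin{enumerate}
\item $\Dbc(\A)$ has a strong generator,
\item $\Dqc(\A)$ has a strong $\oplus$-generator lying in $\Dbc(\A)$,
\item for some finite h covering $\{f_i\colon X_i\to X\}$, each $f_i^*\A$ satisfies \textup{(1)},
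\item for some finite h covering $\{f_i\colon X_i\to X\}$, each $f_i^*\A$ satisfies \textup{(2)}.
\end{enumerate}
\end{introthm}

\subsection{Big versus small generation}

It is known that a bounded coherent strong $\oplus$-generator is a strong generator. The converse is \cite[Question 7.2]{DLM24b}. It holds if some bounded coherent strong $\oplus$-generator is already known to exist, as in the regular and quasi-excellent settings of \cite{Nee21,DLM24a,Aok21}. For rings of cardinality less than $\aleph_\omega$ it follows from the classical bounds on pure global dimension, see e.g.\ \cite{Sim77}. It is false for coherent rings which are not Noetherian \cite{Ste25}. We answer the question in full. As far as we know, the result is new even for commutative rings.

\begin{introthm}[see Theorem~\ref{thm:bigsmall}]\label{intro:bigsmall}
Let $\A$ be a coherent algebra over a Noetherian scheme. An object of $\Dbc(\A)$ is a strong generator of $\Dbc(\A)$ if and only if it is a strong $\oplus$-generator of $\Dqc(\A)$.
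\end{introthm}

Since no excellence is assumed, $X$ need not have an h cover by a regular scheme. Our substitute is a bound on the embedding dimensions of its local rings.

\begin{introthm}[see Proposition~\ref{prop:edim} and Theorems~\ref{thm:comm} and~\ref{thm:global}]\label{intro:edim}
Let $\A$ be a coherent algebra over a Noetherian scheme $X$, with $\OO_X\to\A$ injective, and put $e:=\sup_{x\in X}\edim\OO_{X,x}$.
\begin{enumerate}
\item If $\Dbc(\A)$ has a strong generator, then $e<\infty$.
\item If $e<\infty$, then $\Dqc(\A)=\Gen{\coh\A}_c$ for some integer $c$. If $X$ is affine and $\A=\OO_X$, one may take $c=32(e+2)^8$.
\end{enumerate}
\end{introthm}

For the Krull dimension of a commutative ring, the analogue of (1) is known in a sharp form; see \cite{Mif26} and its references. Part (2) applies, for instance, to every Noetherian local ring, whether or not its derived category has a strong generator. Its proof has three steps.
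\begin{itemize}
\item A theorem of Raynaud and Gruson reduces the commutative case to a uniform bound for Artinian rings of given embedding dimension.
\item De Jong's alterations and Bhatt's derived direct summand theorem reduce this bound to thickenings of a regular divisor, where it is a computation of global dimension.
\item A separability idempotent at the generic point reduces algebras to their centres. This follows the use of the Noether different in \cite{IT16}.
\end{itemize}

\subsection{Proper descent}

The next statement is \cite[Theorem C]{DL24} when $\A=\OO_X$, and \cite[Theorem 5.13]{DLM24b} when $\A$ or $f$ is flat.

\begin{introthm}[see Theorem~\ref{thm:noflat}]
Let $f\colon Y\to X$ be a proper surjection of Noetherian schemes and $\A$ any coherent $\OO_X$-algebra. Then $\Dbc(\A)=\gen{\RR f_*\Dbc(f^*\A)}_n$ for some $n$.
\end{introthm}

\subsection{Optimality}

Among topologies generated by finite families of finite type morphisms, none finer than the h topology satisfies Theorem~\ref{intro:h}.

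\begin{introthm}[see Theorem~\ref{thm:optimal}]
A finite type morphism $Y\to X$ of Noetherian schemes is an h cover if and only if, for every Noetherian $X$-scheme $X'$, strong generation of $\Dbc(Y\times_XX')$ implies strong generation of $\Dbc(X')$.
\end{introthm}

\subsection{Notation}

Modules are right modules and complexes are graded cohomologically. We write $\Dqc(\A)$ for the derived category of complexes of $\A$-modules with quasi-coherent cohomology, and $\Dbc(\A)$ for those with bounded coherent cohomology. For $f\colon Y\to X$ we put $\A_Y:=f^*\A$, the underived pullback. For a ring $\Lambda$, the derived category of all modules is $D(\Lambda)$ and the category of finitely generated modules is $\fmod\Lambda$.

An \emph{h cover} of a Noetherian scheme is a universally submersive morphism of finite type. A finite family $\{X_i\to X\}$ is an \emph{h covering} if $\coprod X_i\to X$ is an h cover. Proper surjections and faithfully flat morphisms of finite type are h covers.

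\section{Preliminaries}

\subsection{Generation}

Let $\cS$ be a class of objects in a triangulated category. Let $\gen{\cS}_1$ be its closure under shifts, finite sums and summands. Let $\gen{\cS}_n$ consist of the summands of iterated extensions of $n$ objects of $\gen{\cS}_1$. Allowing all coproducts gives $\Gen{\cS}_n$, which is closed under coproducts. An object $G$ is a strong generator, respectively a strong $\oplus$-generator, if $\gen{G}_n$, respectively $\Gen{G}_n$, is the whole category for some $n$.

The \emph{$\cS$-level} of $E$ is the least $n$ with $E\in\Gen{\cS}_n$; note that coproducts are allowed. Levels are subadditive in triangles. If an exact functor preserves coproducts and sends $\cS$ into $\Gen{\cS'}_m$, then it sends $\Gen{\cS}_n$ into $\Gen{\cS'}_{mn}$. We also use three elementary observations.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G:sum} If a class is closed under countable coproducts and its objects have finite level, then their levels are bounded. Otherwise a coproduct of objects of increasing level would have infinite level.
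\item\label{G:cycles} A complex is an extension of two complexes with zero differential, formed by its cycles and its boundaries. Thus a bound $n$ for modules gives the bound $2n$ for complexes of such modules. For bounded complexes only finite sums are needed.
\item\label{G:union} If $N$ is the union of submodules $N_1\subseteq N_2\subseteq\cdots$ of level at most $n$, then $N$ has level at most $2n$. This follows from the exact sequence $0\to\bigoplus N_i\to\bigoplus N_i\to N\to0$.
\end{enumerate}

\subsection{Noncommutative schemes}

Throughout, $(X,\A)$ is a \emph{Noether noncommutative scheme}: $X$ is a Noetherian scheme and $\A$ is a coherent $\OO_X$-algebra. For background see \cite[\S4]{ELS20} and \cite[\S3]{DLM24a}. We use the following standard facts.

If $X$ is affine, then $\Dqc(\A)=D(\A(X))$. Every quasi-coherent $\A$-module is the directed union of its coherent submodules, and coherent modules extend from open subschemes. Every object of $\Dbc(\A)$ is represented by a bounded complex of coherent modules. For a morphism $f\colon Y\to X$ of Noetherian schemes, $\RR f_*\colon\Dqc(\A_Y)\to\Dqc(\A)$ agrees with the usual pushforward on underlying complexes. It therefore preserves coproducts and has finite cohomological dimension, and it preserves $\Dbc$ if $f$ is proper.

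\begin{lemma}\label{lem:MV}
There are finitely many affine opens $j_\alpha\colon U_\alpha\to X$ and an integer $m$ such that $E\in\gen{\bigoplus_\alpha\RR j_{\alpha*}j_\alpha^*E}_m$ for all $E\in\Dqc(\A)$. Moreover, $\Dqc(\A)=\Gen{\Qcoh\A}_n$ for some $n$.
\end{lemma}

\begin{proof}
Use Mayer--Vietoris triangles and induct on the size of an affine cover, first for separated open subschemes of $X$ and then in general. The second induction works because an open subscheme of an affine scheme is separated. For the last claim, apply \ref{G:cycles} on each $U_\alpha$ and use that $\RR j_{\alpha*}$ has finite cohomological dimension.
\end{proof}

\subsection{Factoring through bounded objects}

Derived pullbacks of bounded complexes are usually unbounded. The next lemma lets us truncate them. It is an abstract form of arguments in \cite[\S2]{Nee21} and \cite[Lemma 3.10]{DL24}.

\begin{lemma}\label{lem:factor}
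Let $\cC\subseteq\cD$ be strictly full triangulated subcategories of a triangulated category $\cT$. The objects $W$ such that every morphism from $W$ to an object of $\cD$ factors through an object of $\cC$ form a thick subcategory. The same holds for morphisms from objects of $\cD$ to $W$.
\end{lemma}

\begin{proof}
By duality it is enough to prove the first claim. Closure under shifts and summands is clear. Let $W_1\to W\to W_2\to W_1[1]$ be a triangle in which $W_1$ and $W_2$ have the property, and let $u\colon W\to D$ with $D\in\cD$. Factor $W_1\to D$ through some $C_1\in\cC$, and complete to a triangle $C_1\to D\xrightarrow{q}D'\to C_1[1]$. Then $D'\in\cD$, and $qu$ factors through $W_2$. Hence $qu=vw$ for some $w\colon W\to C_2$ and $v\colon C_2\to D'$ with $C_2\in\cC$. The map $(u,w)$ lifts to the fibre $C$ of $(q,-v)\colon D\oplus C_2\to D'$, so $u$ factors through $C$. By the octahedral axiom $C$ is an extension of $C_2$ by $C_1$.
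\end{proof}

For a class $\cS\subseteq\Dqc(\A)$, let $\B(\cS)$ be the thick subcategory generated by all coproducts of objects of $\cS$. No shifts are allowed inside these coproducts.

\begin{lemma}\label{lem:shifts}
Suppose the objects of $\cS$ have cohomology in a fixed finite range of degrees. A bounded object $E\in\Dqc(\A)$ has finite $\cS$-level if and only if $E\in\B(\cS)$.
\end{lemma}

\begin{proof}
Objects of $\B(\cS)$ clearly have finite level. If $E$ has finite level, it lies in the thick subcategory generated by the objects $\bigoplus_{i\in\mathbb{Z}}S_i[i]$, where each $S_i$ is a coproduct of objects of $\cS$. Let $\cC$ be the thick subcategory generated by the objects $\bigoplus_{i\le b}S_i[i]$ with $b\in\mathbb{Z}$. It consists of bounded below complexes. A morphism from $\bigoplus_{i\in\mathbb{Z}}S_i[i]$ to a bounded below complex vanishes on the summands with $i\gg0$, so it factors through $\cC$. By Lemma~\ref{lem:factor} the identity of $E$ factors through $\cC$, so $E\in\cC$.

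Similarly, a morphism from a bounded above complex to $\bigoplus_{i\le b}S_i[i]$ factors through some $\bigoplus_{a\le i\le b}S_i[i]\in\B(\cS)$. The second half of Lemma~\ref{lem:factor} now gives $E\in\B(\cS)$.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $R$ be a commutative Noetherian ring and $\Lambda$ a module-finite $R$-algebra. Let $u\colon E\lten_R\Lambda\to F$ be a morphism in $D(\Lambda)$, with $F$ bounded below.
\begin{enumerate}
\item If $E\in\B(\fmod R)$, then $u$ factors through an object of $\B(\fmod\Lambda)$.
\item If $E\in\B(G)$ with $G\in D^b(\fmod R)$, then $u$ factors through an object of $\B(N)$ for some $N\in\fmod\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of the categories $\B(N)$, $N\in\fmod\Lambda$, is thick. By Lemma~\ref{lem:factor} we may therefore assume that $E$ is a coproduct of finitely generated modules in (1), and of copies of $G$ in (2). The map $u$ factors through the bounded complex $\tau^{\ge-k}(E\lten_R\Lambda)$ for large $k$. In (1), each of its cohomology modules is a coproduct of finitely generated $\Lambda$-modules. In (2), each is a coproduct of copies of a single one.
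\end{proof}

\section{Strict morphisms without flatness}

Flatness enters \cite{DLM24b} through a projection formula, which exhibits $\RR f_*\OO_Y\lten_{\OO_X}E$ as a pushforward from $\Dqc(\A_Y)$. In general we have the following filtration instead. Here $\LL f^*E$ denotes the pullback of the complex of $\OO_X$-modules underlying $E$.

\begin{lemma}\label{lem:filtration}
Let $f\colon Y\to X$ be a morphism of Noetherian schemes, and let $c$ bound the cohomological dimension of $f_*$ on quasi-coherent sheaves. Let $E\in\Dqc(\A)$ be bounded above. Then each $T^i:=\mathcal{H}^i(\LL f^*E)$ is a quasi-coherent $\A_Y$-module, coherent if $E$ has coherent cohomology. For every integer $k$ there is a triangle
\[
E'_k\to\RR f_*\OO_Y\lten_{\OO_X}E\to E''_k\to E'_k[1]
\]
in $\Dqc(\A)$ with the following properties:
\begin{enumerate}
\item $E'_k$ has cohomology in degrees less than $c-k$, and $E'_k=0$ if $T^i=0$ for all $i<-k$;
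\item $E''_k$ is an iterated extension of the objects $\RR f_*T^i[-i]$ with $i\ge-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using a flat resolution of $\OO_Y$ over $f^{-1}\OO_X$, form
\[
L:=\OO_Y\lten_{f^{-1}\OO_X}f^{-1}E
\]
in the derived category of $f^{-1}\A$-modules. By functoriality in the first factor, local sections of $\OO_Y$ act $f^{-1}\A$-linearly on the sheaves $\mathcal{H}^i(L)=T^i$. The two actions agree on $f^{-1}\OO_X$, so $T^i$ is an $\A_Y$-module. Quasi-coherence and coherence can be checked over $\OO_Y$.

The counit $f^{-1}\RR f_*\OO_Y\to\OO_Y$ induces a morphism $\RR f_*\OO_Y\lten_{\OO_X}E\to\RR f_*L$ in the derived category of $\A$-modules. On underlying $\OO_X$-complexes it is the usual projection isomorphism \cite[Tag 08EU]{Sta}, so it is invertible. Take $E'_k:=\RR f_*\tau^{<-k}L$ and $E''_k:=\RR f_*\tau^{\ge-k}L$. Property (1) can be checked on underlying $\OO_X$-complexes. Property (2) comes from the truncation triangles of the bounded complex $\tau^{\ge-k}L$.
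\end{proof}

As in \cite{Aok21,DLM24b}, we combine this with the descendability of h covers.

\begin{theorem}\label{thm:noflat}
Let $f\colon Y\to X$ be an h cover. Then $\Dqc(\A)=\Gen{\RR f_*\Qcoh\A_Y}_n$ for some $n$. If $f$ is proper, then also $\Dbc(\A)=\gen{\RR f_*\coh\A_Y}_n$ for some $n$.
\end{theorem}

\begin{proof}
Let $C$ be the fibre of $\OO_X\to\RR f_*\OO_Y$. It is bounded, and it has coherent cohomology if $f$ is proper. By \cite[Proposition 11.25]{BS17}, the algebra $\RR f_*\OO_Y$ is descendable; that is, $C^{\otimes m}\to\OO_X$ is zero for some $m$. So $\OO_X$ is a summand of the cone of this map, which is an iterated extension of the objects $\RR f_*\OO_Y\lten C^{\otimes i}$ with $0\le i<m$.

For the first claim, let $(M_j)_{j\in\mathbb{N}}$ be a sequence in $\Qcoh\A$ and put $\cS:=\RR f_*\Qcoh\A_Y$. For the second, take the $M_j$ coherent and put $\cS:=\RR f_*\coh\A_Y$. We work in the product category $\prod_{\mathbb{N}}\Dqc(\A)$. Let $\cD$ consist of the uniformly bounded below sequences. Let $\cC\subseteq\cD$ consist of those whose terms all lie in $\gen{\cS}_n$ for a single $n$. Both are thick subcategories.

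Fix $i$. The complexes $E_j:=C^{\otimes i}\lten M_j$ are uniformly bounded above. Apply Lemma~\ref{lem:filtration} to all of them with one large $k$. This shows that every morphism from $(\RR f_*\OO_Y\lten E_j)_j$ to an object of $\cD$ factors through $\cC$. By the first paragraph and Lemma~\ref{lem:factor}, the same holds for $(M_j)_j$. Applying this to the identity gives $(M_j)_j\in\cC$.

Since the sequence was arbitrary, a single $\gen{\cS}_n$ contains all quasi-coherent, respectively all coherent, $\A$-modules. Conclude by Lemma~\ref{lem:MV}, respectively by \ref{G:cycles}.
\end{proof}

\section{Embedding dimension and big generation}

In this section $R$ is a commutative Noetherian ring. We say that $R$ has \emph{bounded embedding dimension} if $\sup_\p\edim R_\p<\infty$, and likewise for schemes.

\subsection{Strong generation bounds the embedding dimension}

\begin{proposition}\label{prop:edim}
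Let $\Lambda$ be a module-finite $R$-algebra with $R\to\Lambda$ injective. If $\fmod\Lambda\subseteq\gen{G}_n$ for some $G\in D^b(\fmod\Lambda)$ and some $n$, then $R$ has bounded embedding dimension.
\end{proposition}

\begin{proof}
By Noetherian induction it suffices to bound $\edim R_\q$ on a nonempty open subset of $V(\p)$, for each prime $\p$. Put $S:=R/\p$. If $\p$ has $r$ generators, then $\edim R_\q\le r+\edim S_\q$. So we only need to bound $\edim S_\q$ on such a subset.

The $S$-module $M:=\bigoplus_{\q\supseteq\p}\Lambda/\q\Lambda$ lies in $\Gen{G}_n\subseteq D(R)$. Hence it lies in $\B(G)$ by Lemma~\ref{lem:shifts}. By Lemma~\ref{lem:basechange}(2), the counit $M\lten_RS\to M$ factors in $D(S)$ through some $W\in\B(N)$, with $N\in\fmod S$. Choose $0\ne s\in S$ such that $N_s$ is free. Then $W_s$ has finite flat dimension. Fix $h\ge0$ with $\Tor_i^{S_s}(W_s,L)=0$ for all $i>h$ and all $S_s$-modules $L$.

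Let $\q\in\Spec S_s$, with residue field $k$. Since $\Lambda$ is faithful over $R$, the $k$-vector space $(\Lambda/\q\Lambda)_\q$ is nonzero. So $k$ is a summand of $M_\q$. By naturality, the counit $k\lten_{R_\q}S_\q\to k$ factors through $W_\q$.

Let $x=x_1,\dots,x_e\in\q R_\q$ lift a minimal generating set of the maximal ideal of $S_\q$. The augmentation of the Koszul complex factors as
\[
K(x;S_\q)=K(x;R_\q)\lten_{R_\q}S_\q\to k\lten_{R_\q}S_\q\to W_\q\to k.
\]
Apply $-\lten_{S_\q}k$ and take homology in degree $e$. The composite becomes the natural map $\bigwedge^ek^e\to\Tor_e^{S_\q}(k,k)$. This is injective, because the Koszul complex on minimal generators embeds, as a summand in each degree, in the minimal free resolution of $k$ \cite[Chapter IV, Appendix I]{Ser00}. Therefore $\Tor_e^{S_\q}(W_\q,k)\ne0$, and $e\le h$.
\end{proof}

\subsection{Commutative rings}

In this subsection, \emph{level over} a ring $R$ means $(\fmod R)$-level in $D(R)$.

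\begin{lemma}\label{lem:localglobal}
Let $\dim R\le d$. Suppose that, for every prime $\p$, every $R_\p$-module killed by a power of $\p$ has level at most $c$ over $R_\p$. Then every object of $D(R)$ has level at most $4c(d+1)^2$ over $R$.
\end{lemma}

\begin{proof}
Flat $R$-modules have projective dimension at most $d$ \cite[Part II, Corollaire 3.2.7]{RG71}. Tensoring a projective resolution of $R_\p$ with $N\in\fmod R$ gives a resolution of $N_\p$, so $N_\p\in\Gen{N}_{d+1}$. Every finitely generated $R_\p$-module is of the form $N_\p$. Hence the modules in the hypothesis have level at most $c(d+1)$ over $R$. By \ref{G:union} and \ref{G:cycles}, every complex of $\p$-power torsion $R_\p$-modules has level at most $4c(d+1)$ over $R$.

Represent an object of $D(R)$ by a complex $I$ of injective modules. Each term is a direct sum of injective hulls $E(R/\p)$. Let $I_i\subseteq I$ be the subcomplex of elements whose support consists of primes of height at least $i$. Then $I=I_0\supseteq\dots\supseteq I_{d+1}=0$, and the terms of $I_i/I_{i+1}$ are sums of the $E(R/\p)$ with $\p$ of height $i$. There is no nonzero map from a $\p$-power torsion module to an $R_\q$-module unless $\p\subseteq\q$. So $I_i/I_{i+1}$ is a direct sum, over the primes $\p$ of height $i$, of complexes of $\p$-power torsion $R_\p$-modules. Adding the levels of these $d+1$ quotients gives the bound.
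\end{proof}

\begin{lemma}\label{lem:monomial}
Let $Q$ be a regular local ring of dimension $m$, and let $y_1,\dots,y_r$ be part of a regular system of parameters. Let $T:=Q/(y_1^{a_1}\cdots y_r^{a_r})$ with $r\ge1$ and all $a_i\ge1$. Then every $T$-module has level at most $m(m+2)$ over $T$.
\end{lemma}

\begin{proof}
A $T$-module has a filtration with $r\le m$ steps whose $i$th quotient is killed by $y_i^{a_i}$. So it is enough to prove the bound $m+2$ for $T=Q/(y^a)$, where $y,z_1,\dots,z_{m-1}$ is a regular system of parameters.

Put $H:=\bigoplus_{b=1}^aQ/(y^b)$ and $\Gamma:=\End_T(H)$. We have
\[
\Hom_T\bigl(Q/(y^b),Q/(y^{b'})\bigr)=y^{\max(b'-b,0)}Q/y^{b'}Q\cong Q/(y^{\min(b,b')}),
\]
and the same formula holds over the discrete valuation ring $Q/(z)$. Hence $z$ is a regular sequence on $\Gamma$, and $\Gamma/z\Gamma=\End_{T/(z)}(H/zH)$. Every indecomposable finitely generated $T/(z)$-module is a summand of $H/zH$. So $\Gamma/z\Gamma$ is an Auslander algebra, and it has global dimension at most $2$ \cite[\S VI.5]{ARS95}. Simple $\Gamma$-modules are killed by $z$, so they have projective dimension at most $2+(m-1)$ over $\Gamma$. The global dimension of a module-finite algebra over a Noetherian local ring is the largest projective dimension of a simple module. Thus $\Gamma$ has global dimension at most $m+1$.

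For a $T$-module $N$, choose a projective resolution of the $\Gamma$-module $\Hom_T(H,N)$ of length at most $m+1$. Multiply it by the idempotent of $\Gamma$ belonging to the summand $T$ of $H$. The result is a resolution of $N$ with at most $m+2$ terms, each a summand of a coproduct of copies of $H$.
\end{proof}

The next step uses two theorems.
\begin{itemize}
\item (De Jong \cite[Theorem 6.5]{dJ96}.) Let $V$ be a complete discrete valuation ring and $Z$ an integral, separated, flat $V$-scheme of finite type. There is an alteration $Y\to Z$ with $Y$ regular and quasi-projective over $V$, whose reduced special fibre is a strict normal crossings divisor.
\item (Bhatt \cite[Theorem 1.2]{Bha18}.) If $S$ is a regular Noetherian ring and $Y\to\Spec S$ is proper and surjective, then $S\to\RR\Gamma(Y,\OO_Y)$ splits in $D(S)$.
\end{itemize}

\begin{proposition}\label{prop:artin}
If $R$ is Artinian local with $\edim R\le e$, then every $R$-module has level at most $8(e+2)^6$ over $R$.
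\end{proposition}

\begin{proof}
By Cohen's theorem, $R=S/I$ with $S=V[x_1,\dots,x_e]$ and $V$ a complete discrete valuation ring whose uniformizer is nilpotent in $R$. If the residue field $k$ has characteristic zero, take $V=k[[t]]$ with $t\mapsto0$. Apply de Jong's theorem to the blow-up of $I$. We obtain an alteration $f\colon Y\to\Spec S$ for which $D:=Y\times_{\Spec S}\Spec R$ is an effective Cartier divisor supported on a strict normal crossings divisor.

Since $\dim Y\le e+1$, the local rings of $D$ are as in Lemma~\ref{lem:monomial}, with $m(m+2)\le(e+2)^2$. The scheme $D$ is projective over the Artinian ring $R$ and has dimension at most $e$. So it is covered by $e+1$ affine opens.

Let $F$ be a quasi-coherent sheaf on $D$, and let $U\subseteq D$ be an affine open. By Lemmas~\ref{lem:localglobal} and~\ref{lem:monomial}, $F(U)$ has level at most $4(e+2)^4$ over $\OO_D(U)$. A finitely generated $\OO_D(U)$-module is countably generated over $R$, so it has level at most $2$ over $R$ by \ref{G:union}. Thus $F(U)$ has level at most $8(e+2)^4$ over $R$. The \v{C}ech complex of our cover has $e+1$ terms, so $\RR\Gamma(D,F)$ has level at most $8(e+2)^5$ over $R$.

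Now let $M$ be an $R$-module. By Bhatt's theorem, $M$ is a summand of $\RR\Gamma(Y,\OO_Y)\lten_SM$ in $D(R)$. Apply Lemma~\ref{lem:filtration} to the $S$-algebra $R$, whose pullback to $Y$ is $\OO_D$. As $S$ has global dimension $e+1$, we have $T^i=0$ unless $-(e+1)\le i\le0$. So $\RR\Gamma(Y,\OO_Y)\lten_SM$ is an iterated extension in $D(R)$ of the $e+2$ objects $\RR\Gamma(D,T^i)[-i]$. The bound follows.
\end{proof}

\begin{theorem}\label{thm:comm}
If $\edim R_\p\le e$ for all primes $\p$, then $D(R)=\Gen{\fmod R}_{32(e+2)^8}$.
\end{theorem}

\begin{proof}
We have $\dim R\le e$. Apply Proposition~\ref{prop:artin} to the rings $R_\p/\p^nR_\p$, and then use Lemma~\ref{lem:localglobal}.
\end{proof}

\subsection{Coherent algebras}

\begin{proposition}\label{prop:nc}
Suppose $R$ has bounded embedding dimension and $\Lambda$ is a module-finite $R$-algebra. Then $D(\Lambda)=\Gen{\fmod\Lambda}_c$ for some $c$.
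\end{proposition}

\begin{proof}
By \ref{G:sum} and \ref{G:cycles}, it suffices to show that every $\Lambda$-module $M$ lies in $\B(\fmod\Lambda)$. By Noetherian induction on two-sided ideals, we may assume this for all modules killed by a nonzero ideal. If $IJ=0$ for nonzero ideals $I$ and $J$, then this applies to $MI$ and $M/MI$, and we are done. So assume $\Lambda$ is prime.

The centre $Z$ of $\Lambda$ is then a domain, finite over $R$; let $K$ be its fraction field. If $Z$ has $r$ generators as an $R$-algebra, its embedding dimensions exceed those of $R$ by at most $r$. By Theorem~\ref{thm:comm} and Lemma~\ref{lem:shifts}, we get $M\in\B(\fmod Z)$.

Let $\mathcal{Q}$ be the Verdier quotient of the bounded derived category of all $\Lambda$-modules by $\B(\fmod\Lambda)$. A module killed by a nonzero element of $Z$ vanishes in $\mathcal{Q}$. Hence every nonzero $z\in Z$ acts invertibly on $M$ in $\mathcal{Q}$. We must show that $M$ vanishes in $\mathcal{Q}$.

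We first treat $M\otimes_Z\Lambda$, with $\Lambda$ acting on the right-hand factor. By Lemma~\ref{lem:basechange}(1), the map $M\lten_Z\Lambda\to M\otimes_Z\Lambda$ factors through an object of $\B(\fmod\Lambda)$. That object is bounded, so for large $k$ the map
\[
\theta\colon\tau^{\ge-k}(M\lten_Z\Lambda)\to M\otimes_Z\Lambda
\]
factors through it too. Thus $\theta=0$ in $\mathcal{Q}$. On the other hand, $\Lambda\otimes_ZK$ is free over $K$. So multiplication by some nonzero element of $Z$ on $\Lambda$ factors through a free $Z$-module. This element kills $\Tor_i^Z(M,\Lambda)$ for all $i>0$, so $\theta$ is invertible in $\mathcal{Q}$. Therefore $M\otimes_Z\Lambda$ vanishes in $\mathcal{Q}$.

The $K$-algebra $\Lambda\otimes_ZK$ is prime and finite dimensional with centre $K$. So it is central simple and has a separability idempotent. Clearing denominators gives an element $\sum a_i\otimes b_i\in\Lambda\otimes_Z\Lambda$ such that
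\[
\sum\lambda a_i\otimes b_i=\sum a_i\otimes b_i\lambda\quad\text{for all }\lambda\in\Lambda,
\qquad\sum a_ib_i=z\in Z\setminus\{0\}.
\]
The map $m\mapsto\sum ma_i\otimes b_i$ is $\Lambda$-linear. Its composite with the action $M\otimes_Z\Lambda\to M$ is multiplication by $z$. So in $\mathcal{Q}$ this endomorphism of $M$ is both zero and invertible, and $M$ vanishes.
\end{proof}

\begin{theorem}\label{thm:global}
If the scheme-theoretic support of $\A$ has bounded embedding dimension, then $\Dqc(\A)=\Gen{\coh\A}_c$ for some $c$.
\end{theorem}

\begin{proof}
Let $j\colon U\to X$ be an affine open. By Lemma~\ref{lem:MV} and Proposition~\ref{prop:nc}, it suffices to bound the $(\coh\A)$-level of $\RR j_*N$ uniformly for $N\in\coh\A_U$. Since $j_*$ has finite cohomological dimension, it is enough to do so for the sheaves $R^ij_*N$.

Let $V\subseteq X$ be an affine open, and cover $U\cap V$ by finitely many principal opens of $V$. The terms of the \v{C}ech complex of $N$ for this cover are countably generated over $\OO_X(V)$. Hence so is $(R^ij_*N)(V)$. Letting $V$ run through a finite cover of $X$, we see that $R^ij_*N$ is the union of a countable chain of coherent $\A$-submodules. By \ref{G:union} it has level at most $2$.
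\end{proof}

\begin{theorem}\label{thm:bigsmall}
An object $G\in\Dbc(\A)$ is a strong generator of $\Dbc(\A)$ if and only if it is a strong $\oplus$-generator of $\Dqc(\A)$.
\end{theorem}

\begin{proof}
Suppose $\Dbc(\A)=\gen{G}_n$. For an affine open $U$, every coherent $\A_U$-module extends to $X$ and so lies in $\gen{G|_U}_n$. By Proposition~\ref{prop:edim}, the image of $\OO_X(U)$ in $\A(U)$ has bounded embedding dimension. Since $X$ is quasi-compact, Theorem~\ref{thm:global} applies and gives
\[
\Dqc(\A)=\Gen{\coh\A}_c=\Gen{G}_{cn}.
\]

The converse is known, cf.\ \cite[Lemma 2.14]{DLM24a}; we include a proof for completeness. Let $(M_j)_{j\in\mathbb{N}}$ be coherent $\A$-modules. Then $M:=\bigoplus M_j$ lies in $\B(G)$ by Lemma~\ref{lem:shifts}. In $\prod_{\mathbb{N}}\Dqc(\A)$, let $\cD$ consist of the sequences with terms in $\Dbc(\A)$. Let $\cC$ consist of those with terms in a single $\gen{G}_n$. A morphism from an object of $\Dbc(\A)$ to a coproduct of copies of $G$ factors through a finite subcoproduct. Indeed, for affine $X$ this follows by resolving with finite free modules, and the general case follows by Mayer--Vietoris. By the second half of Lemma~\ref{lem:factor}, the split inclusion of $(M_j)_j$ in the constant sequence $(M)_j$ factors through $\cC$. So the $M_j$ lie in a single $\gen{G}_n$. The sequence was arbitrary, and \ref{G:cycles} finishes the proof.
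\end{proof}

\section{Descending generation}

An object of $\Dqc(\A)$ is \emph{coherently bounded} if it has finite $F$-level for some $F\in\Dbc(\A)$. An object of $\Dqc(X)$ is \emph{compactly bounded} if it has finite $P$-level for some perfect complex $P$. Both classes are thick. The second is also closed under tensor products and derived pullback.

For an open immersion $j\colon U\to X$, put $L_U:=\RR j_*\OO_U$ and let $\Gamma_U$ be the fibre of $\OO_X\to L_U$. These objects commute with derived pullback, as one sees locally from the \v{C}ech complex, and $L_U\lten\Gamma_U=0$. If $X$ is separated, then $L_U$ is compactly bounded \cite[Theorem 6.2]{Nee21}. To treat general $X$ we compare it with a separated scheme, an idea used by Jatoba \cite{Jat19} for schemes with a separator.

\begin{lemma}\label{lem:nonsep}
For every open $U\subseteq X$ there is a proper surjection $g\colon X'\to X$ such that $L_{g^{-1}U}$ is compactly bounded.
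\end{lemma}

\begin{proof}
Choose an affine open cover $X_1,\dots,X_r$ of $X$. Write $U\cap X_i=\bigcup_kD(t_{ik})$ with finitely many $t_{ik}\in\OO_X(X_i)$. Let $P$ be the product of one copy of $\mathbb{P}^1_{\mathbb{Z}}$ for each pair $(i,k)$. On each reduced irreducible component of $X$, the $t_{ik}$ define a rational map to $P$; we use the constant $0$ if the component misses $X_i$. Let $X'$ be the disjoint union of the reduced closures of the graphs of these maps. It has a proper surjection $g\colon X'\to X$ and a morphism $X'\to P$.

Put $U':=g^{-1}U$ and $X'_i:=g^{-1}X_i$. Let $V_i\subseteq X'$ be the preimage of the open subset of $P$ where, for some $k$, the coordinate $(i,k)$ is not $0$. Over $X'_i$ this coordinate is $g^*t_{ik}$, so $V_i\cap X'_i=U'\cap X'_i$. For $J\subseteq\{1,\dots,r\}$, form the derived tensor product
\[
e_J:=\bigotimes_{i\in J}L_{V_i}\otimes\bigotimes_{i\notin J}\Gamma_{V_i}.
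\]
Each $e_J$ is compactly bounded, by Neeman's theorem on $P$ and pullback. Moreover, $\OO_{X'}$ is an iterated extension of the $e_J$. Consider the triangle
\[
\Gamma_{U'}\lten e_J\to e_J\to L_{U'}\lten e_J\to(\Gamma_{U'}\lten e_J)[1].
\]
On $X'_i$, its first term vanishes if $i\in J$, and its third term vanishes if $i\notin J$. So the derived sheaf Hom from the third term to the first is zero, and the triangle splits. Hence every $L_{U'}\lten e_J$ is compactly bounded, and therefore so is $L_{U'}$.
\end{proof}

For separated schemes the next statement is \cite[Proposition 5.4]{DLM24b}, following \cite[Theorem 3.5]{Aok21}.

\begin{proposition}\label{prop:cohbounded}
Let $f\colon Y\to X$ be of finite type and let $E\in\Dbc(\A_Y)$. Then $\RR f_*E$ is coherently bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:MV} we may assume that $Y$ is affine, so that $f$ is separated. Nagata's theorem \cite[Tag 0F41]{Sta} writes $f$ as an open immersion followed by a proper morphism. Proper pushforward preserves coherently bounded objects, so we may assume that $f$ is the inclusion of an open $U$. By truncation we may also assume $E=M|_U$ with $M\in\coh\A$. Then $\RR f_*E=L_U\lten_{\OO_X}M$.

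Take $g\colon X'\to X$ as in Lemma~\ref{lem:nonsep}. By Theorem~\ref{thm:noflat}, $M$ lies in the thick subcategory generated by the objects $\RR g_*N$ with $N\in\coh\A_{X'}$. The projection formula of \cite[Proposition 3.2]{DLM24b}, which needs no flatness, gives
\[
L_U\lten_{\OO_X}\RR g_*N\cong\RR g_*\bigl(L_{g^{-1}U}\lten_{\OO_{X'}}N\bigr).
\]
Choose a perfect complex $P$ with $L_{g^{-1}U}\in\Gen{P}_n$. The right-hand side then lies in $\Gen{\RR g_*(P\lten N)}_n$, and $\RR g_*(P\lten N)\in\Dbc(\A)$.
\end{proof}

\begin{theorem}\label{thm:h}
For every Noether noncommutative scheme $(X,\A)$, the four conditions of Theorem~\ref{intro:h} are equivalent.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bigsmall} gives $(1)\Leftrightarrow(2)$ and $(3)\Leftrightarrow(4)$. The identity covering gives $(2)\Rightarrow(4)$. Assume (4), and let $f\colon Y=\coprod X_i\to X$. Then $\Dqc(\A_Y)=\Gen{G}_a$ for some $G\in\Dbc(\A_Y)$ and some $a$. By Theorem~\ref{thm:noflat}, $\Dqc(\A)=\Gen{\RR f_*G}_{an}$ for some $n$. By Proposition~\ref{prop:cohbounded}, $\RR f_*G\in\Gen{F}_b$ for some $F\in\Dbc(\A)$ and some $b$. Hence $\Dqc(\A)=\Gen{F}_{abn}$.
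\end{proof}

Theorem~\ref{thm:bigsmall} also turns other statements about big generators into statements about small ones. For example, the following was obtained in \cite[Theorem 6.1]{DLM24b} for algebras split by a finite \'etale cover.

\begin{corollary}
Let $\A$ be an Azumaya algebra over a separated Noetherian scheme $X$. Then $\Dbc(\A)$ has a strong generator if and only if $\Dbc(X)$ has one.
\end{corollary}

\begin{proof}
The same equivalence for bounded coherent strong $\oplus$-generators is the first part of \cite[Theorem 6.1]{DLM24b}. Apply Theorem~\ref{thm:bigsmall} to both sides.
\end{proof}

\section{Optimality of the h topology}

To see that descent fails for all other morphisms of finite type, we use analytically ramified local domains. Constructing such rings from derivations is an idea of Ferrand and Raynaud \cite{FR70}. The obstruction to strong generation is an annihilator argument as in \cite{IT16}.

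\begin{lemma}\label{lem:badring}
Let $V$ be a discrete valuation ring with uniformizer $\pi$. There is a one-dimensional Noetherian local domain $R$ dominating $V$ such that $D^b(\fmod R)$ has no strong generator.
\end{lemma}

\begin{proof}
Let $V_1:=V[t_0,t_1,\dots]_{(\pi)}$. This is a discrete valuation ring with uniformizer $\pi$; write $K_1$ for its fraction field. The element $u:=\sum t_i\pi^i\in\widehat{V_1}$ is transcendental over $K_1$. Indeed, a polynomial over $K_1$ is fixed by all permutations of the $t_i$ with $i$ large, and $u$ has an infinite orbit under these permutations. Put $K:=K_1(u)$, $W:=K\cap\widehat{V_1}$ and $\delta:=\partial/\partial u$. Define
\[
R:=\{w\in W\mid\delta w\in W\}.
\]
This is the preimage of $W[\varepsilon]$ under the $K_1$-algebra map $K\to K[\varepsilon]$ given by $w\mapsto w+(\delta w)\varepsilon$, where $\varepsilon^2=0$. We obtain compatible injections
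\[
R/\pi^nR\to(W/\pi^nW)[\varepsilon]=(V_1/\pi^nV_1)[\varepsilon].
\]
They are surjective, since $V_1\subseteq R$ and $u-\sum_{i<n}t_i\pi^i$ maps to $\varepsilon$. Moreover $R[1/\pi]=K$, so every nonzero ideal of $R$ contains a power of $\pi$. It follows that $R$ is a one-dimensional Noetherian local domain dominating $V$, with completion $\widehat{V_1}[\varepsilon]$.

Consider the bounded complexes $E$ for which there are integers $a$ and $h$ such that $\pi^a\Tor_i^R(E,L)=0$ for all $i>h$ and all modules $L$. They form a thick subcategory $\mathcal{N}$. On any finitely generated module $N$, multiplication by some power of $\pi$ factors through a free module. So $\mathcal{N}$ contains every coproduct of copies of $N$. Hence it contains $\B(G)$ for every $G\in D^b(\fmod R)$.

Let $M_n:=\widehat{R}/(\pi^n,\varepsilon)=V_1/\pi^nV_1$, an $R$-module of finite length. If $G$ were a strong generator, Lemma~\ref{lem:shifts} would give $\bigoplus_nM_n\in\B(G)\subseteq\mathcal{N}$. But over $\widehat{R}$, the module $M_n$ is resolved by the tensor product of the Koszul complex on $\pi^n$ with the periodic resolution of $\widehat{R}/(\varepsilon)$. So $\Tor_i^R(M_n,M_n)\cong M_n^2$ for all $i\ge1$. This is not killed by $\pi^a$ when $n>a$, a contradiction.
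\end{proof}

\begin{theorem}\label{thm:optimal}
For a finite type morphism $f\colon Y\to X$ of Noetherian schemes, the following are equivalent:
\begin{enumerate}
\item $f$ is an h cover,
\item for every Noetherian $X$-scheme $X'$ and every coherent $\OO_{X'}$-algebra $\A'$, if $\Dbc(\A'_{Y\times_XX'})$ has a strong generator, then so does $\Dbc(\A')$,
\item the implication in \textup{(2)} holds when $\A'=\OO_{X'}$ and $X'$ is the spectrum of a one-dimensional Noetherian local domain.
\end{enumerate}
\end{theorem}

\begin{proof}
As h covers are stable under base change, Theorem~\ref{thm:h} gives $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is trivial.

Suppose $f$ is not an h cover. Then there are a discrete valuation ring $V$ and a morphism $\Spec V\to X$ such that $Y_V\to\Spec V$ is not submersive. For surjective $f$ this is the valuative criterion \cite[Theorem 2.8]{Ryd10}. Otherwise take $V=k(x)[[\pi]]$ for a point $x\notin f(Y)$. Failure of submersiveness forces the generic fibre of $Y_V$ to be closed as well as open. So $Y_V$ is the disjoint union of its generic fibre and a scheme on which the uniformizer $\pi$ is nilpotent.

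Take $R$ as in Lemma~\ref{lem:badring} and put $X':=\Spec R$. Then $Y\times_XX'$ is of finite type over the Artinian ring $R[1/\pi]\times R/\pi^mR$ for some $m$. Its affine opens are therefore excellent and finite dimensional. Their bounded derived categories have strong generators by \cite[Main Theorem]{Aok21}. By Theorem~\ref{thm:h}, so does $\Dbc(Y\times_XX')$. Since $\Dbc(X')$ has none, (3) fails.
\end{proof}

\section{Big versus small dimension}

Theorem~\ref{thm:bigsmall} identifies the two classes of generators, but not the number of cones they need. Write $\dim$ for the Rouquier dimension of $\Dbc(\A)$. Write $\dim_\oplus$ for the least $n$ such that $\Dqc(\A)=\Gen{G}_{n+1}$ for some $G\in\Dbc(\A)$. We have shown that one is finite exactly when the other is. For a commutative ring with embedding dimensions at most $e$, Theorem~\ref{thm:comm} and \cite[Lemma 2.14]{DLM24a} give
\[
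\dim+1\le\dim_\oplus+1\le32(e+2)^8(\dim+1).
\]
We have not tried to optimize the constant, and our methods do not decide the following.

\begin{question}
Is $\dim_\oplus=\dim$ for every Noether noncommutative scheme?
\end{question}

\begin{thebibliography}{DLM24b}

\bibitem[Aok21]{Aok21} K.~Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. 780 (2021), 133--138.

\bibitem[ARS95]{ARS95} M.~Auslander, I.~Reiten and S.~O.~Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[Bha18]{Bha18} B.~Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. 212 (2018), 297--317.

\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[BVdB03]{BVdB03} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

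\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[DL24]{DL24} S.~Dey and P.~Lank, \emph{D\'evissage for generation in derived categories}, arXiv:2401.13661.

\bibitem[DLM24a]{DLM24a} T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Approximability and Rouquier dimension for noncommutative algebras over schemes}, arXiv:2408.04561.

\bibitem[DLM24b]{DLM24b} T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Descent and generation for noncommutative coherent algebras over schemes}, arXiv:2410.01785.

\bibitem[DLM25]{DLM25} T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Descending strong generation in algebraic geometry}, arXiv:2502.08629.

\bibitem[ELS20]{ELS20} A.~Elagin, V.~A.~Lunts and O.~M.~Schn\"urer, \emph{Smoothness of derived categories of algebras}, Mosc. Math. J. 20 (2020), 277--309.

\bibitem[FR70]{FR70} D.~Ferrand and M.~Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 295--311.

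\bibitem[IT16]{IT16} S.~B.~Iyengar and R.~Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. 2016, no.~2, 499--535.

\bibitem[Jat19]{Jat19} V.~Jatoba, \emph{Strong generators in $D_{\mathrm{perf}}(X)$ for schemes with a separator}, arXiv:1910.10676.

\bibitem[Lan24]{Lan24} P.~Lank, \emph{Descent conditions for generation in derived categories}, J. Pure Appl. Algebra 228 (2024), 107671.

\bibitem[Mif26]{Mif26} Y.~Mifune, \emph{A lower bound for the Rouquier dimension of derived categories over commutative rings}, arXiv:2606.31246.

\bibitem[Nee21]{Nee21} A.~Neeman, \emph{Strong generators in $\mathbf{D}^{\mathrm{perf}}(X)$ and $\mathbf{D}^b_{\mathrm{coh}}(X)$}, Ann. of Math. (2) 193 (2021), 689--732.

\bibitem[RG71]{RG71} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

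\bibitem[Rou08]{Rou08} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem[Ryd10]{Ryd10} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France 138 (2010), 181--230.

\bibitem[Ser00]{Ser00} J.-P.~Serre, \emph{Local algebra}, Springer, 2000.

\bibitem[Sim77]{Sim77} D.~Simson, \emph{On pure global dimension of locally finitely presented Grothendieck categories}, Fund. Math. 96 (1977), 91--116.

\bibitem[Sta]{Sta} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ste25]{Ste25} G.~Stevenson, \emph{Rouquier dimension versus global dimension}, J. Pure Appl. Algebra 229 (2025), 107827.

\end{thebibliography}
\end{document}
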